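\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{Claim}{Claim}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Exact Trace Statistics in the Kicked Ising Model\\ with Open and General Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a ring, the trace of the $t$-step evolution operator of the disordered self-dual kicked Ising chain is real up to a fixed phase. Gupta and Swingle found numerically that with open ends it behaves instead as a complex Gaussian variable. We prove this in both limiting regimes and find the exact distributions. In the thermodynamic limit the traces of the open chain at different times are independent. Each is a rescaled matrix element of a Haar-random symplectic or orthogonal matrix whose size is the number $m_t$ of binary bracelets of length $t$. This gives all moments at all odd and even times. In particular, the spectral form factor is $2^t/m_t$. At fixed size and late times we solve the problem on every connected graph and for all nontrivial couplings. The trace is asymptotically real Gaussian if every vertex has even degree and every Ising coupling is an odd multiple of $\pi/4$, and complex Gaussian otherwise. The proof determines all rational relations among the quasienergies. We also obtain exact Loschmidt spectral form factors for the open chain.
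\end{abstract}

\maketitle

\section{Introduction}

A chaotic quantum system is expected to share its spectral correlations with the random matrix ensemble of the same symmetry~\cite{BGS}. For a Floquet operator $U$, these correlations are encoded in the trace and its disorder-averaged moments,
\begin{equation}
Z(t)=\tr U^t,\qquad M_{2\ell}(t)=\E\,|Z(t)|^{2\ell}.
\end{equation}
The second moment $K=M_2$ is the spectral form factor (SFF). The circular orthogonal ensemble (COE) predicts a complex Gaussian trace, for which $M_{2\ell}=\ell!\,K^\ell$. A real Gaussian has $M_{2\ell}=(2\ell-1)!!\,K^\ell$ instead.

The self-dual kicked Ising chain~\cite{Akila} is one of the few local models in which these predictions can be tested analytically. For periodic boundary conditions, Bertini, Kos and Prosen proved that $K(t)\to2t$ in the thermodynamic limit for odd $t\ge7$~\cite{BKP}. Braun et al.\ found an extra antiunitary symmetry that makes the trace real~\cite{Braun}. Flack, Bertini and Prosen bounded the higher moments from below by those of a real Gaussian~\cite{Flack}.

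Gupta and Swingle~\cite{GS} then observed numerically that opening the chain restores complex Gaussian statistics. They expressed the moments through boundary vectors, but left the overlaps unevaluated, and they noted that further symmetries of the open chain had not been excluded. Boundary overlaps in the second moment were studied for generic circuits by Garratt and Chalker~\cite{GC}, and Ippoliti extended the second-moment result for dual-unitary brickwork circuits to open boundaries~\cite{Ippoliti}. Here we determine the full distribution of $Z(t)$, with three results.

First, we solve the open self-dual chain as its length $L\to\infty$ (Claim~\ref{cl:open}). Let $m_t$ be the number of binary words of length $t$ up to rotation and reversal. For every $t$ and $\ell$,
\begin{equation}\label{eq:moments}
\lim_{L\to\infty}M_{2\ell}(t)=\frac{2^{t\ell}}{d_\ell},\qquad
d_\ell=\begin{cases}\dbinom{m_t+\ell-1}{\ell},& t\text{ odd},\\[3mm]
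\dbinom{m_t+\ell-1}{\ell}-\dbinom{m_t+\ell-3}{\ell-2},& t\text{ even},\end{cases}
\end{equation}
where the last binomial is zero for $\ell=1$. These are the moments of a complex Gaussian of variance $2t$, up to relative corrections that are exponentially small in $t$. The open SFF is $2^t/m_t$, so it does not equal the periodic SFF at finite $t$, as had been expected in Ref.~\cite{GS}.

Second, we take $t\to\infty$ at fixed $L$, on any connected graph and without assuming self-duality (Claim~\ref{cl:late}). The trace is real up to a fixed phase precisely when all degrees are even and all Ising couplings are odd multiples of $\pi/4$. In every other case, each late-time moment equals that of the COE of dimension $2^L$ exactly. The reason is that the quasienergies almost surely obey the no-resonance condition of every order, a property that is usually assumed for chaotic models~\cite{RP}.

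Third, we compute the Loschmidt SFF~\cite{WS} and its fourth-order analogue for the open chain (Claim~\ref{cl:echo}). This proves the second-order decay law proposed in Ref.~\cite{GS} in a scaling limit, and shows that the fourth-order rate is twice the one estimated there.

Section~\ref{sec:model} defines the model. Sections~\ref{sec:open}, \ref{sec:general} and \ref{sec:echo} prove the three results in turn, and Section~\ref{sec:discussion} discusses their scope.

\section{Model and background}\label{sec:model}

We place $L\ge2$ spins on the vertices of a connected simple graph and study
\begin{equation}\label{eq:U}
U[\boldsymbol h]=e^{-i\sum_jb_j\sigma^x_j}\,F\,e^{-i\sum_jh_j\sigma^z_j},\qquad
F=e^{-i\sum_{\langle jk\rangle}J_{jk}\sigma^z_j\sigma^z_k}.
\end{equation}
The kicks and couplings are fixed real numbers with
\begin{equation}\label{eq:nontrivial}
\sin2b_j\ne0,\qquad \sin2J_{jk}\neq0 .
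\end{equation}
This excludes only spins whose $\sigma^z_j$ is conserved up to sign and bonds that produce no interaction. The fields $h_j$ are independent and share an arbitrary probability density. The Gaussian disorder of Refs.~\cite{BKP,GS} is a special case. The open self-dual chain is the path graph with $b_j=J_{jk}=\pi/4$.

For any set of spins, let $\Theta$ be complex conjugation in the $\sigma^z$ basis followed by $i\sigma^y$ on every spin. This antiunitary operator commutes with all single-spin rotations. It also commutes with any real diagonal operator that is invariant under the global spin flip.

We call the model \emph{paired} if every vertex has even degree and $\cos2J_{jk}=0$ on every edge. In that case $\hat F=e^{i\sum J_{jk}}F$ satisfies
\begin{equation}
\hat F^2=\prod_{\langle jk\rangle}\sigma^z_j\sigma^z_k=1 .
\end{equation}
So $\hat F$ is real, and $\hat U=e^{i\sum J_{jk}}U$ commutes with $\Theta$. The spectrum of $\hat U$ is then invariant under complex conjugation. For the ring, this is the symmetry of Ref.~\cite{Braun}.

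We also use the space-time duality of Refs.~\cite{Akila,BKP}, which involves a ring of $t$ dual spins labeled by $\tau\in\mathbb Z_t$. On this ring we write $M_\alpha=\sum_\tau\sigma^\alpha_\tau$ for $\alpha=x,y,z,\pm$. Let $C$ be the diagonal operator $(-1)^{n/2}$, where $n$ is the number of domain walls. Then $C^2=1$, and for $t\ge3$,
\begin{equation}\label{eq:C}
C\sigma^\alpha_\tau C=-\sigma^z_{\tau-1}\sigma^\alpha_\tau\sigma^z_{\tau+1}\qquad(\alpha=x,y,\pm).
\end{equation}
The dual transfer matrix is the unitary
\begin{equation}
V(h)=e^{i\frac\pi4M_x}\,C\,e^{-ihM_z}.
\end{equation}

\section{Open boundary conditions}\label{sec:open}

This section treats the open self-dual chain. We write $Z(t)$ as a matrix element of a random product of dual transfer matrices, identify the group that they generate, and show that the product becomes Haar distributed.

\subsection{Boundary vectors}

Expand $\tr U^t$ as a sum over the histories $\boldsymbol s_j\in\{\pm1\}^t$ of the individual spins. The kicks and the field on spin $j$ contribute $2^{-t/2}\bra{\boldsymbol s_j}Ce^{-ih_jM_z}\ket{\boldsymbol s_j}$. Each of the $L-1$ bonds contributes
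\begin{equation}
e^{-i\frac\pi4\boldsymbol s_j\cdot\boldsymbol s_{j+1}}=2^{t/2}e^{-i\pi t/4}\bra{\boldsymbol s_{j+1}}e^{i\frac\pi4M_x}\ket{\boldsymbol s_j}.
\end{equation}
The sum over an end history gives $2^{t/2}\ket+$, where $\ket+$ is the normalized state with all dual spins along $+x$. Since $\bra+e^{i\frac\pi4M_x}=e^{i\pi t/4}\bra+$, we obtain
\begin{equation}\label{eq:dual}
Z(t)=e^{-i\pi tL/4}\,2^{t/2}\bra+V(h_L)\cdots V(h_1)\ket+ .
\end{equation}
This is the boundary vector representation of Ref.~\cite{GS}.

Both $\ket+$ and $V(h)$ are invariant under rotations and reflections of the dual ring. We may therefore restrict all operators to the space $\mathcal S_t$ of invariant states. Its dimension is the bracelet number
\begin{equation}\label{eq:bracelet}
m_t=\frac1{2t}\sum_{d|t}\phi(d)\,2^{t/d}+\begin{cases}2^{(t-1)/2},&t\text{ odd},\\ 3\cdot2^{t/2-2},&t\text{ even},\end{cases}
\end{equation}
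where $\phi$ is Euler's function. The first values are $2,3,4,6,8,13,18,30,46,78$. The sequence is strictly increasing, because adding a $0$ to a longest run of zeros is an injection that misses the word $1\cdots1$.

On $\mathcal S_t$, the operator $\Theta$ commutes with $C$ and with global rotations, and $\Theta^2=\epsilon\equiv(-1)^t$. These operators thus preserve the nondegenerate bilinear form
\begin{equation}
\beta(x,y)=\braket{\Theta x|y}=\epsilon\,\beta(y,x),
\end{equation}
which pairs each configuration with its spin flip. Let $G_t$ be the identity component of the group of unitaries of $\mathcal S_t$ that preserve $\beta$. It is $USp(m_t)$ for odd $t$ and $SO(m_t)$ for even $t$. Braun et al.~\cite{Braun} noticed this structure and found numerically that long dual products have the corresponding eigenphase densities. We now prove that nothing else constrains them in $\mathcal S_t$.

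\subsection{The dual group}

The complexified Lie algebra $\mathfrak a_t$ of $G_t$ is spanned by the operators
\begin{equation}
T_{x,y}=x\,\beta(y,\cdot)-\epsilon\,y\,\beta(x,\cdot)=-\epsilon\,T_{y,x},\qquad x,y\in\mathcal S_t .
\end{equation}
For $R\in\mathfrak a_t$ they satisfy
\begin{equation}\label{eq:ad}
[R,T_{x,y}]=T_{Rx,y}+T_{x,Ry}.
\end{equation}
Let $\mathfrak g_t\subseteq\mathfrak a_t$ be the complex Lie algebra generated by $M_\alpha$ and $CM_\alpha C$, $\alpha=x,y,z$. It is closed under adjoints and under conjugation by $C$ and by global rotations. Since it contains $M_z$, it also contains the part of any element that changes $M_z$ by a given amount.

\begin{Lemma}\label{lem:algebra}
$\mathfrak g_t=\mathfrak a_t$ for every $t\ge1$.
\end{Lemma}

\begin{proof}
For $t=1,2$ the algebra $\mathfrak a_t$ has dimension three, so the $M_\alpha$ span it. Assume $t\ge3$.

Write up spins as $0$ and down spins as $1$, and let $v$ and $\bar v$ be the all-up and all-down states. For a binary word $w$, pad $w$ with zeros to length $t$ and let $[w]\in\mathcal S_t$ be the sum of its $2t$ images under rotations and reflections. Define the subspace
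\begin{equation}
\mathcal V=\{x\in\mathcal S_t:\ T_{v,x}\in\mathfrak g_t\}.
\end{equation}
By \eqref{eq:ad}, $\mathcal V$ is invariant under every $R\in\mathfrak g_t$ with $Rv\in\mathbb Cv$.

\emph{Step 1: $v$ and $[1]$ lie in $\mathcal V$.} For every odd $k$ with $3\le k\le t$, the algebra contains
\begin{equation}
\sum_\tau\sigma^y_\tau\,\sigma^x_{\tau+1}\cdots\sigma^x_{\tau+k-2}\,\sigma^y_{\tau+k-1}.
\end{equation}
For $k=3$, this is a rotation of $-CM_xC$ about the $x$ axis. For $k+2\le t$, conjugation by $C$ turns the string of length $k$ into $\pm\sigma^z\sigma^x\cdots\sigma^x\sigma^z$ of length $k+2$, and we rotate again.

Take the largest such $k$ and extract the part that raises $M_z$ the most. It is proportional to $\sum_\tau\sigma^+_\tau\cdots\sigma^+_{\tau+k-1}$, which is nonzero on $\bar v$. If $x$ and $y$ have $p$ and $q$ down spins, then $T_{x,y}$ removes $t-p-q$ down spins. For even $t$ we have $k=t-1$, so our element is a multiple of $T_{v,[1]}$, while $T_{v,v}=0$. For odd $t$ we have $k=t$, so it is a multiple of $T_{v,v}$, and $[M_-,T_{v,v}]$ is a nonzero multiple of $T_{v,[1]}$.

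\emph{Step 2: $[w]\in\mathcal V$ for every word of length at most $t-1$.} We use the following elements of $\mathfrak g_t$:
\begin{align}
R_1&=\tfrac12(M_-+CM_-C)=\tfrac12\sum_\tau\sigma^-_\tau\,(1-\sigma^z_{\tau-1}\sigma^z_{\tau+1}),\\
R_2&=\tfrac12[M_+,CM_-C]=\sum_\tau\big(\sigma^+_{\tau-1}\sigma^-_\tau\sigma^z_{\tau+1}+\sigma^z_{\tau-1}\sigma^-_\tau\sigma^+_{\tau+1}-\tfrac12\sigma^z_{\tau-1}\sigma^z_\tau\sigma^z_{\tau+1}\big),\\
R_3&=\tfrac12(R_0-CR_0C)=\tfrac12\sum_\tau\sigma^-_{\tau-1}\sigma^z_\tau\sigma^-_{\tau+1}\,(1-\sigma^z_{\tau-2}\sigma^z_{\tau+2}).
\end{align}
Here $R_0=\sum_\tau\sigma^-_{\tau-1}\sigma^z_\tau\sigma^-_{\tau+1}$ is the lowering part of $\sum_\tau\sigma^x_{\tau-1}\sigma^z_\tau\sigma^x_{\tau+1}$, which is a rotation of $-CM_xC$. We use $R_3$ only for $t\ge6$.

The operator $R_1$ creates a $1$ at a site whose neighbors differ. Apart from a diagonal term, $R_2$ moves a $1$ by one site, with the sign $\sigma^z$ of the site ahead of it. Its adjoint $R_2^\dagger$ does the same with the sign of the site behind it. The operators $R_1,R_2,R_2^\dagger,R_3$ all map $v$ into $\mathbb Cv$, so they preserve $\mathcal V$.

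We induct on the length $D\le t-1$ of a word that begins and ends with $1$. Step 1 gives $D=1$, and $R_1[1]=2[11]$ gives $D=2$. Let $D\ge3$. Write $\{q\}=[1q1]$ for words $q$ of length $D-2$, and write $\equiv$ for equality modulo $\mathcal V$.

Apply $R_1,R_2,R_2^\dagger$ to a word $[1u1]$ of length $D-1$, and $R_3$ to one of length $D-3$. The results lie in $\mathcal V$. So do all terms in them that fit within $D-1$ consecutive sites. In each case just two terms remain, namely the maximal extension to the right and to the left. Because $D\le t-1$, the site beyond such an extension holds a $0$. We obtain
\begin{align}
\{u1\}+\{1u\}&\equiv0,\label{eq:r1}\\
\{u0\}+\{0u\}&\equiv0,\label{eq:r2}\\
(-1)^{u_{\rm last}}\{u0\}+(-1)^{u_{\rm first}}\{0u\}&\equiv0\qquad(u\text{ nonempty}),\label{eq:r3}\\
\{u110\}+\{011u\}&\equiv0\qquad(D\ge5).\label{eq:r4}
\end{align}
By \eqref{eq:r1} and \eqref{eq:r2}, rotating $q$ by one letter changes the sign of $\{q\}$. Hence $\{q\}\equiv0$ in each of the following cases.
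\begin{itemize}
\item[(a)] The length of $q$ is odd. A full rotation then gives $\{q\}\equiv-\{q\}$.
\item[(b)] Some rotation of $q$ is a letter followed by a palindrome. Reversal leaves that state unchanged, but it acts on the word as a rotation by one letter.
\item[(c)] Read cyclically, $q$ contains a $0$ whose two neighbors differ. This follows from \eqref{eq:r2} and \eqref{eq:r3}.
\end{itemize}
Constant words fall under (b). Let $q$ be a nonconstant word of even length. Its $n\ge1$ zeros cut it cyclically into $n$ possibly empty blocks of ones. By \eqref{eq:r4} and rotations, we may move $11$ across a zero at the cost of a sign. We do so until every block but one has length at most one. If some block is now empty, an empty block is adjacent to a nonempty one, and (c) applies. Otherwise the cyclic word is $1^a\,0\,(10)^{n-1}$. Its length is even, so $a$ is odd, and (b) applies at the middle letter of $1^a$. Thus $\{q\}\equiv0$ for all $q$.

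\emph{Step 3.} Let $\mathcal S'$ be the orthogonal complement of $v$ and $\bar v$ in $\mathcal S_t$. We have shown that $T_{v,x}\in\mathfrak g_t$ for $x\in\mathbb Cv+\mathcal S'$. A global rotation by $\pi$ gives $T_{\bar v,y}\in\mathfrak g_t$ for $y\in\mathbb C\bar v+\mathcal S'$. For $x,y\in\mathcal S'$, Eq.~\eqref{eq:ad} gives
\begin{equation}\label{eq:close}
[T_{v,x},T_{\bar v,y}]=-\epsilon\,\beta(v,\bar v)\,T_{x,y}+\beta(x,y)\,T_{\bar v,v}.
\end{equation}
It therefore suffices to show that $T_{\bar v,v}\in\mathfrak g_t$. For even $t$, take $x=y$ with $\beta(x,x)\neq0$ in \eqref{eq:close}. For odd $t$, use $[T_{v,v},T_{\bar v,\bar v}]=4\beta(v,\bar v)T_{\bar v,v}$.
\end{proof}

The same fields appear in \eqref{eq:dual} for every $t$. To treat several times together, we let $M_\alpha$ and $C$ act diagonally on $\mathcal S_1\oplus\dots\oplus\mathcal S_{t_*}$.

\begin{Lemma}\label{lem:joint}
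The operators $iM_\alpha$ and $iCM_\alpha C$ generate the Lie algebra of $\boldsymbol G=G_1\times\dots\times G_{t_*}$.
\end{Lemma}

\begin{proof}
It suffices to consider complexifications. Each $\mathfrak a_t$ is simple, since $m_t\neq2,4$ for even $t$. A subalgebra of a direct sum of simple Lie algebras that projects onto every pair of summands is the whole sum~\cite{Ribet}. By Lemma~\ref{lem:algebra} and Goursat's lemma, the projection to a pair is either onto or the graph of an isomorphism. The $m_t$ are distinct and never equal $5$, so the only isomorphic pair is $t=1,2$. That projection is not a graph, because $CM_xC-M_x$ vanishes for $t=1$ and equals $-2M_x$ for $t=2$.
\end{proof}

\subsection{Transfer matrix}

Let $\rho$ be a tensor product of copies of the spaces $\mathcal S_t$ and their complex conjugates. Define the transfer matrix and the projector on invariant vectors,
\begin{equation}
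\mathbb T=\E\,\rho(V(h)),\qquad P=\int_{\boldsymbol G}\rho(g)\,dg .
\end{equation}
The next lemma is an instance of the Kawada--It\^o equidistribution principle~\cite{KI}, and its proof follows the eigenvector argument of Ref.~\cite{BKP}. Ho and Choi~\cite{HC} used equidistribution of dual products in a different setting, with a random boundary field on an open dual chain.

\begin{Lemma}\label{lem:transfer}
$\mathbb T^L-\rho(C)^LP\to0$ exponentially as $L\to\infty$.
\end{Lemma}

\begin{proof}
The operator $C$ normalizes $\boldsymbol G$, and $V(h)\in C\boldsymbol G$. Hence $\mathbb T$ commutes with $P$, and $\mathbb TP=\rho(C)P$. Since $\mathbb T$ is a contraction, it remains to show that $\mathbb Tx=\lambda x$ with $|\lambda|=1$ implies $Px=x$.

We have $\mathbb T=\rho(V(0))\,\E\,\rho(e^{-ihM_z})$. The second factor multiplies a vector of $M_z$ weight $k$ by $\E\,e^{-ihk}$. This has modulus below one for $k\ne0$, because $h$ has a density. So $x$ is annihilated by $M_z$ and is an eigenvector of $\rho(V(0))$. It is then annihilated by $V(0)M_zV(0)^{-1}=\pm M_y$, and hence by $M_x$. It follows that $x$ is an eigenvector of $\rho(C)$, so it is also annihilated by each $CM_\alpha C$. By Lemma~\ref{lem:joint}, $x$ is invariant under $\boldsymbol G$.
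\end{proof}

\begin{Claim}\label{cl:open}
For the open self-dual chain and any fixed $t_*$, as $L\to\infty$,
\begin{equation}
\big(Z(t)\big)_{t\le t_*}\ \longrightarrow\ \big(2^{t/2}\bra vg_t\ket v\big)_{t\le t_*}
\end{equation}
in distribution and in all joint moments. Here $v$ is the all-up state, and the $g_t$ are independent and Haar distributed in $G_t$. Each limit variable is invariant under phase rotations, and its moments are given by \eqref{eq:moments}.
\end{Claim}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may replace the product in \eqref{eq:dual} by $C^Lg_t$ in any joint moment, up to an error that is exponentially small in $L$. Write $\ket+=r\ket v$ with $r$ a global rotation. Then $r^{-1}C^Lg_tr=C^Lg_t'$, where $g'_t$ is again Haar distributed, and $\bra vC=\bra v$. The matrix element thus becomes $\bra vg_t'\ket v$.

Right multiplication of $g'_t$ by $e^{-i\theta M_z}$ rotates this number by $e^{-i\theta t}$. Its law is therefore phase invariant, and the phase in \eqref{eq:dual} drops out. All variables are bounded, so convergence of moments implies convergence in distribution.

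For odd $t$, the vector $v^{\otimes\ell}$ lies in the irreducible representation of $USp(m_t)$ on symmetric tensors. For even $t$ it is traceless, since $\beta(v,v)=0$, and so it lies in the irreducible representation of $SO(m_t)$ on traceless symmetric tensors. In both cases the dimension is $d_\ell$. Schur orthogonality gives $\E|\bra vg_t\ket v|^{2\ell}=1/d_\ell$.
\end{proof}

In the thermodynamic limit, Eqs.~\eqref{eq:moments} and \eqref{eq:bracelet} give
\begin{equation}
K(t)=\frac{2^t}{m_t}=2t\,\big[1-O(t\,2^{-t/2})\big],\qquad
\frac{M_{2\ell}}{K^\ell}=\ell!\,\big[1+O_\ell(t\,2^{-t})\big].
\end{equation}
Thus $Z(t)/\sqrt{2t}$ tends to a standard complex Gaussian when $L\to\infty$ and then $t\to\infty$. For $t=1,\dots,7$ the SFF is $1,\frac43,2,\frac83,4,\frac{64}{13},\frac{64}9$. The periodic value at $t=7$ is $14$~\cite{BKP}.

The mechanism is the one anticipated in Ref.~\cite{GS}. The extra Wick contraction of the periodic chain, which joins $Z$ to $Z$, is the invariant tensor $\beta$. It has no overlap with the boundary vector, because $\Theta\ket+$ is orthogonal to $\ket+$.

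\section{General boundary conditions}\label{sec:general}

We now fix the graph and the couplings, subject only to \eqref{eq:nontrivial}, and study late times. The limiting moments are determined by the linear relations among the quasienergies. To find these, we continue the fields to complex values, where the levels can be permuted by encircling branch points~\cite{BW}. Any relation must survive every such permutation. The same principle is used for relations among the roots of a polynomial~\cite{Girstmair}. Our task is to produce enough permutations when only the $L$ fields may vary.

\subsection{Complex fields}

We identify a configuration $y\in\{\pm1\}^L$ with its set $B$ of down spins, and write $F_y=F_B$ for the diagonal entries of $F$. Define
\begin{equation}
\eta_j=-ie^{ih_j}\tan b_j,\qquad \eta^B=\prod_{j\in B}\eta_j,\qquad \mu_y=F_y\prod_j\big(e^{-ih_j}\cos b_j\big)^{y_j}.
\end{equation}

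\begin{Lemma}\label{lem:normal}
For all $\boldsymbol h\in\mathbb C^L$, $U[\boldsymbol h]$ is similar to $\mu N$, where $\mu=\operatorname{diag}(\mu_y)$ and
\begin{equation}\label{eq:N}
N_{BD}=\sum_{M\supseteq B\cup D}\eta^{M\setminus B}\,\eta^{M\setminus D}\,\frac{F_M}{F_B}
=\eta^{B\triangle D}\left[\frac{F_{B\cup D}}{F_B}+O(\eta^2)\right].
\end{equation}
Moreover, $FN$ is symmetric and $\det N=1$.
\end{Lemma}

\begin{proof}
Use $e^{-ib\sigma^x}=e^{-i\tan b\,\sigma^-}(\cos b)^{\sigma^z}e^{-i\tan b\,\sigma^+}$ on each site, and conjugate $U$ by $e^{-\frac i2\sum h_j\sigma^z_j}$. The result is $e^{\sum\eta_j\sigma_j^-}\mu F^{-1}e^{\sum\eta_j\sigma^+_j}F$. Moving the first factor to the right end gives $\mu N$ with $N=F^{-1}e^{\sum\eta_j\sigma^+_j}Fe^{\sum\eta_j\sigma_j^-}$, which has the stated properties.
\end{proof}

When all $\operatorname{Im}h_j$ are large, $N$ is close to the identity. By Gershgorin's theorem, the eigenvalues then lie in the discs
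\begin{equation}\label{eq:discs}
|\lambda-\mu_y|\le \text{const}\cdot|\mu_y|\max_j|\eta_j| ,
\end{equation}
and any $n$ discs that are disjoint from the others contain $n$ eigenvalues.

Fix $\boldsymbol\theta\in\mathbb R^L$ such that the $2^L$ numbers $\mu_y$ have distinct arguments at $\boldsymbol h=\boldsymbol\theta$. For a large $\kappa_0$, the discs are disjoint throughout the convex region
\begin{equation}
\mathcal B=\{\boldsymbol h:\ \operatorname{Re}h_j=\theta_j,\ \operatorname{Im}h_j>\kappa_0\ \text{for all }j\}.
\end{equation}
There we label the eigenvalues as $\lambda_y$, with $\lambda_y/\mu_y$ close to $1$.

In particular, the discriminant of the characteristic polynomial is a nonzero entire function of $\boldsymbol h$. The set $\Omega\subset\mathbb C^L$ on which the spectrum is simple is therefore connected, and it contains almost every real point. We define the space of relations
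\begin{equation}
\mathcal R=\Big\{n:\{\pm1\}^L\to\mathbb C\ \Big|\ \sum_yn(y)\log\lambda_y\text{ is constant near }\mathcal B\Big\}.
\end{equation}
Continuation along a loop in $\Omega$ based in $\mathcal B$ permutes the labels $y$. By the identity theorem, this permutation preserves $\mathcal R$.

\subsection{Level exchanges}

Write $f_k(y)=\sum_{j\sim k}J_{jk}y_j$ for the field exerted on spin $k$ by its neighbors.

\begin{Lemma}\label{lem:flip}
For each vertex $k$ and each real $f$, the space $\mathcal R$ is invariant under the permutation that flips $y_k$ exactly when $f_k(y)=f \bmod\pi$.
\end{Lemma}

\begin{proof}
Set $h_k=\xi$, and set $h_j=\theta_j+i\omega_j\kappa$ for $j\neq k$, where the $\omega_j$ are distinct powers of two and $\kappa\to\infty$. For each configuration $o$ of the spins other than $k$,
\begin{equation}
\mu_{(\pm,o)}=\Lambda_o\,\big(e^{-i(\xi+f_k(o))}\cos b_k\big)^{\pm1}.
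\end{equation}
The scales $\Lambda_o$ do not depend on $\xi$, and they have distinct exponential rates in $\kappa$. The matrix $N$ tends to a block diagonal matrix, with one $2\times2$ block of determinant one for each $o$.

Put $\lambda=p\Lambda_o$ in $\det(N-\lambda\mu^{-1})$. In blocks with a larger scale, $\lambda\mu^{-1}\to0$. In blocks with a smaller scale, divide each row by $-\lambda/\mu_y$, so that it tends to a row of the identity. The normalized determinant then converges to that of block $o$. By Lemma~\ref{lem:normal} for a single spin, this is
\begin{equation}\label{eq:quad}
p^2-2p\cos b_k\cos\big(\xi+f_k(o)\big)+1 .
\end{equation}
The convergence is locally uniform in $\xi\in\mathbb C$ and $p\ne0$. The discriminant of \eqref{eq:quad} has simple zeros, located at
\begin{equation}
\xi\in-f_k(o)\pm i\operatorname{arcosh}\big(1/|\cos b_k|\big)+\pi\mathbb Z .
\end{equation}

Choose a loop, based at a point $\theta_k+i\kappa_1$ with $\kappa_1$ large, that avoids these zeros for all $o$. Let it encircle the point $-f+i\operatorname{arcosh}(1/|\cos b_k|)$ once and no other zero. It exchanges the roots of \eqref{eq:quad} exactly when $f_k(o)=f\bmod\pi$. By Hurwitz's theorem, for large $\kappa$ the spectrum is simple along the loop, and the eigenvalues undergo the same permutation.
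\end{proof}

\begin{Lemma}\label{lem:exchange}
Let $A$ consist of $r\in\{1,2\}$ neighbors of a vertex $k$. Then $\mathcal R$ is invariant under the permutation $\pi_{k,A}$ that exchanges $A\cup O$ with $\{k\}\cup O$ for every set $O$ disjoint from $A\cup\{k\}$, and fixes all other configurations.
\end{Lemma}

\begin{proof}
Assign weights $\omega_j=1$ to $j\in A$, $\omega_k=r$, and distinct weights from $\{8,16,32,\dots\}$ to the remaining vertices. Set $h_j=\theta_j+i\omega_j\kappa$ for $j\ne k$ and $h_k=\xi+ir\kappa$. We let $\xi$ range over a fixed large disc containing $\theta_k$, and take $\kappa$ large.

Up to a common factor, $|\mu_B|$ is of order $e^{-2\kappa\omega(B)}$, where $\omega(B)=\sum_{j\in B}\omega_j$. There are only two kinds of pairs of configurations with equal weight. One is $A\cup O$ and $\{k\}\cup O$. The other, for $r=2$, consists of two configurations that differ by interchanging the two spins of $A$. For a pair of the second kind, the ratio of the $\mu_B$ is independent of $\xi$ and $\kappa$ and has nonzero argument, so the discs \eqref{eq:discs} remain disjoint. Thus any loop in $\xi$ can only exchange $A\cup O$ with $\{k\}\cup O$, for some collection of sets $O$. We show that each given $O$ belongs to the collection of some loop.

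\emph{Reduction to two levels.} Let $B_1=A\cup O$ and $B_2=\{k\}\cup O$. Put $\lambda=p\mu_{B_1}$ and $x=\mu_{B_2}/\mu_{B_1}$. The ratio $x$ equals $e^{2i\xi}$ times a constant independent of $\kappa$, so it is a local coordinate in place of $\xi$. We work in a fixed neighborhood of $(p,x)=(1,1)$. For every other configuration $D$,
\begin{equation}
g_D\equiv\frac1{1-\lambda/\mu_D}\ \longrightarrow\ \begin{cases}1,&\omega(D)<\omega(B_1),\\0,&\omega(D)>\omega(B_1).\end{cases}
\end{equation}
Let $\mathcal E=N-1$. The eigenvalue equation reduces to $\det W=0$, where $W$ is the Schur complement of $N-\lambda\mu^{-1}$ on $B_1,B_2$:
\begin{equation}\label{eq:schur}
W_{ab}=\delta_{ab}\Big(1-\frac{\lambda}{\mu_{B_a}}\Big)+\sum_{n\ge0}(-1)^n\!\!\sum_{D_1,\dots,D_n\ne B_1,B_2}\!\!\mathcal E_{B_aD_1}\,g_{D_1}\,\mathcal E_{D_1D_2}\cdots g_{D_n}\,\mathcal E_{D_nB_b}.
\end{equation}
The $n=0$ term is $\mathcal E_{B_aB_b}$. The series is analytic in the variables $\eta_j$ and $g_D$ when the $\eta_j$ are small and $|g_D|<2$. Hence $W_{11}\to1-p$ and $W_{22}\to1-p/x$ uniformly.

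\emph{The coupling does not vanish.} By \eqref{eq:N}, every term of $W_{12}$ is divisible by $\eta^{A\cup\{k\}}$. The limit of the quotient comes from paths that flip each spin of $A\cup\{k\}$ exactly once and flip nothing else. An intermediate configuration on such a path has $g_D\to0$ if it contains $k$, and $g_D\to1$ otherwise. So $k$ must be flipped in the last step, which starts from some $B\cup O$ with $B\subseteq A$.

The earlier steps only remove spins, and each has coefficient $1$ in \eqref{eq:N}. Their signs add up to $(-1)^{|A\setminus B|}$. For $|A\setminus B|=2$, this is the sum $-1+1+1$ over the direct route and the two indirect ones. Flipping spin $k$ down multiplies $F$ by $e^{2if_k}$, and therefore
\begin{equation}
\frac{W_{12}}{\eta^{A\cup\{k\}}}\ \longrightarrow\ \sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\frac{F_{B\cup O\cup\{k\}}}{F_{B\cup O}}
=e^{2if'}\prod_{j\in A}\big(-2i\sin2J_{jk}\big)\neq0 .
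\end{equation}
Here $f'$ is the field on $k$ from its neighbors outside $A$. Since $FN$ is symmetric, $F_{B_1}W_{12}=F_{B_2}W_{21}$. With $\Delta=e^{-2r\kappa}$, it follows that $W_{12}W_{21}/\Delta^2$ converges uniformly to a continuous function whose value $c$ at $(1,1)$ is nonzero.

\emph{The branch point.} By the inverse function theorem, $W_{11}$ and $W_{22}$ have a common zero $(p_\kappa,x_\kappa)$ that tends to $(1,1)$. Substitute $p=p_\kappa+\Delta p'$ and $x=x_\kappa+\Delta x'$. Then, locally uniformly,
\begin{equation}
\Delta^{-2}\det W\ \longrightarrow\ p'(p'-x')-c .
\end{equation}
The discriminant $x'^2+4c$ has two simple zeros. For large $\kappa$, a circle around one of them exchanges the two eigenvalues near $\mu_{B_1}$. The spectrum is degenerate at only finitely many points of the $\xi$ disc. We deform the circle slightly to avoid them and join it to $\xi=\theta_k$, which gives the required loop.

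\emph{Removing the dependence on $O$.} Let $\Pi=(1-\pi_{k,A})/2$, a projector on functions of $y$. A loop with collection $\mathcal O$ acts as $1-2\cdot1_{\mathcal O}\Pi$, where $1_{\mathcal O}$ is the indicator function of $\mathcal O$. So $1_{\mathcal O}\Pi$ preserves $\mathcal R$. These projectors commute, and their collections cover all $O$. Hence $\prod_{\mathcal O}(1-1_{\mathcal O}\Pi)=1-\Pi$ preserves $\mathcal R$, and so does $\pi_{k,A}$.
\end{proof}

\begin{Lemma}\label{lem:relations}
If the model is not paired, $\mathcal R$ consists of the constant functions. If it is paired, $\mathcal R$ consists of the functions with $n(-y)=n(y)$.
\end{Lemma}

\begin{proof}
Composing the permutations of Lemma~\ref{lem:flip} over all values of $f_k \bmod \pi$ gives the unconditional flip of spin $k$. Thus $\mathcal R$ is invariant under all spin flips. It is consequently spanned by the monomials $\chi_S=\prod_{j\in S}y_j$ that it contains, and every monomial that occurs in an element of $\mathcal R$ belongs to $\mathcal R$. It contains $\chi_\emptyset=1$, because $\det U=1$. It contains no $y_j$, because on $\mathcal B$
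\begin{equation}
\sum_yy_j\log|\lambda_y|=2^L\operatorname{Im}h_j+O(1)
\end{equation}
is unbounded.

For $r=1$, Lemma~\ref{lem:exchange} interchanges two adjacent spins. The graph is connected, so these interchanges generate all permutations of the vertices. Whether $\chi_S\in\mathcal R$ thus depends only on $|S|$.

Suppose that $\chi_S\in\mathcal R$ with $|S|\ge3$. Some vertex $k$ has two neighbors $j,j'$, and we may assume $k,j,j'\in S$. For $A=\{j,j'\}$,
\begin{equation}
\tfrac12(1-\pi_{k,A})\chi_S=\tfrac14\,(1-y_ky_j-y_ky_{j'}+y_jy_{j'})\,\chi_S .
\end{equation}
So $\mathcal R$ contains a monomial of degree $|S|-2$. Since it contains none of degree one, it contains none of odd degree. All its elements are therefore even functions.

Assume that the model is not paired. Choose a vertex $k$ that has odd degree or touches an edge with $\cos2J_{jk}\neq0$. Suppose that $\chi_S\in\mathcal R$ with $S$ nonempty, where we may assume $k\in S$. By Lemma~\ref{lem:flip}, $\chi_S$ times the indicator function of $f_k=f\bmod\pi$ lies in $\mathcal R$ for each $f$. Summing with weights $e^{2if}$ gives
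\begin{equation}
\chi_S\prod_{j\sim k}\big(\cos2J_{jk}+iy_j\sin2J_{jk}\big)\in\mathcal R .
\end{equation}
If $k$ has odd degree, the product contains the odd monomial $\prod_{j\sim k}y_j$. Otherwise it contains the odd monomial obtained by omitting a neighbor with $\cos2J_{jk}\ne0$. As $|S|$ is even, $\mathcal R$ would contain an odd monomial in either case, which is impossible.

Assume finally that the model is paired. For real fields, $\hat U$ and $\hat U^{-1}$ have the same characteristic polynomial. By analyticity, the same holds for complex fields. Let hats denote multiplication by $e^{i\sum J_{jk}}$. Since $\hat\mu_y\hat\mu_{-y}=1$, the disjointness of the discs forces $\hat\lambda_y\hat\lambda_{-y}=1$ on $\mathcal B$, for $\kappa_0$ large. Thus every even function lies in $\mathcal R$.
\end{proof}

\subsection{Late-time moments}

\begin{Claim}\label{cl:late}
Consider \eqref{eq:U} on any connected graph, with couplings that obey \eqref{eq:nontrivial}, and let $\mathcal N=2^L$. The spectrum is almost surely simple, and the following hold.

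(a) Suppose that the model is not paired. Almost surely, the eigenvalues satisfy $\prod_a\lambda_a^{n_a}=1$ with integers $n_a$ only if all $n_a$ are equal. As $t\to\infty$, $Z(t)$ converges in distribution to $\sum_{a=1}^{\mathcal N}e^{i\vartheta_a}$, where the phases are uniform subject to $\sum_a\vartheta_a=0\bmod2\pi$. For every $\ell$,
\begin{equation}\label{eq:plateau}
\lim_{t\to\infty}M_{2\ell}(t)=\sum_{k_1+\dots+k_{\mathcal N}=\ell}\left(\frac{\ell!}{k_1!\cdots k_{\mathcal N}!}\right)^2 .
\end{equation}

(b) Suppose that the model is paired. The eigenphases of $\hat U$ are $\pm\varphi_1,\dots,\pm\varphi_{\mathcal N/2}$, and almost surely $\varphi_1,\dots,\varphi_{\mathcal N/2},2\pi$ are rationally independent. As $t\to\infty$, $\tr\hat U^t$ converges in distribution and in all moments to $\sum_{a=1}^{\mathcal N/2}2\cos\vartheta_a$, with independent uniform phases.
\end{Claim}

\begin{proof}
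Cover $\Omega\cap\mathbb R^L$, which has full measure, by countably many balls on which the eigenphases are real analytic. Split it into disjoint measurable pieces, each contained in one ball. On a given ball, let $\boldsymbol\varphi$ list all eigenphases of $U$ but one in case (a). In case (b), let it list one eigenphase of $\hat U$ from each pair.

Continue the eigenvalues from $\mathcal B$ to this ball along a path in $\Omega$. Lemma~\ref{lem:relations} then shows that $\boldsymbol n\cdot\boldsymbol\varphi$ is nonconstant for every nonzero integer vector $\boldsymbol n$. A nonconstant real analytic function has nonzero gradient almost everywhere. Since the fields have a joint density, $\boldsymbol n\cdot\boldsymbol\varphi$ has an absolutely continuous distribution on each piece.

In particular, it almost surely avoids $2\pi\mathbb Z$. Together with $\det U=1$, this proves the statements about relations. The Riemann--Lebesgue lemma shows that the average of $e^{it\boldsymbol n\cdot\boldsymbol\varphi}$ over each piece tends to zero. So $t\boldsymbol\varphi$ modulo $2\pi$ tends to the uniform distribution on a torus, which gives the limit laws. The moments converge because $|Z|\le\mathcal N$.

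In the expansion of $|\sum_ae^{i\vartheta_a}|^{2\ell}$, each term has the form $e^{i\sum n_a\vartheta_a}$ with $\sum_an_a=0$. Its average vanishes unless all $n_a$ are equal, and hence zero. Counting these terms gives \eqref{eq:plateau}.
\end{proof}

The COE of dimension $\mathcal N$ has a joint eigenphase density, so the same count shows that \eqref{eq:plateau} is exactly its late-time moment. In both cases of the claim $K\to\mathcal N$, whereas
\begin{equation}
\lim_{t\to\infty}M_4=\begin{cases}2\mathcal N^2-\mathcal N,&\text{not paired},\\3\mathcal N^2-3\mathcal N,&\text{paired}.\end{cases}
\end{equation}
By the central limit theorem, the limit laws divided by $\sqrt{\mathcal N}$ become standard complex and real Gaussians, respectively, as $L\to\infty$. The open chain is never paired, since its ends have degree one. Thus at no finite size can it have a hidden symmetry that makes its quasienergies degenerate or pairs them.

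\section{Loschmidt echo SFF}\label{sec:echo}

We return to the open self-dual chain. Following Ref.~\cite{GS}, we take two copies whose fields on each site are jointly Gaussian, with equal means, variance $\sigma^2>0$ and correlation coefficient $1-2\delta$. Their traces $Z_1,Z_2$ define
\begin{equation}
K_{\rm E}(t)=\E\,[Z_1Z_2^*],\qquad M_{4\rm E}(t)=\E\,\big[|Z_1|^2|Z_2|^2\big].
\end{equation}
Write $m=m_t$, $K=2^t/m$ and $\nu=m^{-1}\tr_{\mathcal S_t}M_z^2$.

\begin{Claim}\label{cl:echo}
Fix $t\ge2$ and $\sigma$, and let $L\to\infty$ with $\Gamma=\delta\sigma^2L$ fixed. Then $K_{\rm E}\to Ke^{-2\Gamma\nu}$, and
\begin{equation}\label{eq:echo4}
\frac{M_{4\rm E}}{K^2}\to1+\frac{m}{2(m-\epsilon)}\,e^{-4\Gamma\nu\frac{m-2\epsilon}{m-\epsilon}}+\frac{(m-2)^2}{2(m-\epsilon)(m+2\epsilon)}\,e^{-4\Gamma\nu\frac{m}{m-\epsilon}} .
\end{equation}
\end{Claim}

\begin{proof}
Let $\mathsf V_1,\mathsf V_2$ be the two products in \eqref{eq:dual}. Up to factors $2^t$ and $4^t$, both quantities have the form
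\begin{equation}\label{eq:echoform}
\E\,\bra x\rho(\mathsf V_1)\ket x\bra x\rho(\mathsf V_2)^\dagger\ket x .
\end{equation}
For $K_{\rm E}$, take $\rho=\mathcal S_t$ and $x=\ket+$. For $M_{4\rm E}$, take $\rho=\mathcal S_t\otimes\mathcal S_t$ and $x=\ket+\otimes\Theta\ket+$. In each case $\rho$ is a sum of inequivalent irreducible representations of $G_t$. Their projectors $P_a$ have ranks $D_a$ and commute with $\rho(C)$.

The Gaussian average over one site acts on operators as $\mathbb Te^{-2\Gamma Q/L}$. Here $\mathbb T$ is the transfer matrix at $\delta=0$, and $Q(X)=M_zXM_z$ with $M_z$ acting in $\rho$. By Lemma~\ref{lem:transfer}, $\mathbb T^L$ converges exponentially to the projector $P$ on the span of the $P_a$. First-order perturbation theory for the semisimple eigenvalue $1$~\cite{Kato} gives
\begin{equation}
\big(\mathbb Te^{-2\Gamma Q/L}\big)^L\to Pe^{-2\Gamma PQP}P .
\end{equation}
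Each $P_a$ is an eigenvector of $PQP$, with eigenvalue $\nu_a=\tr(P_aM_z^2)/D_a$. So \eqref{eq:echoform} tends to
\begin{equation}\label{eq:echosum}
\sum_a\frac{\|P_ax\|^4}{D_a}\,e^{-2\Gamma\nu_a}.
\end{equation}

For $K_{\rm E}$ there is a single term, which gives the stated limit. For $M_{4\rm E}$ there are three: the trivial representation, the adjoint representation and a remainder. The two factors of $x$ are orthogonal, so its symmetric and antisymmetric parts each have weight $1/2$. Its weight on the invariant vector is $1/m$. The trace of $M_z^2$ is $(m+2)m\nu$ on the symmetric square and $(m-2)m\nu$ on the antisymmetric square. This gives
\begin{equation}
\begin{array}{c|ccc}
&\text{trivial}&\text{adjoint}&\text{remainder}\\\hline
D_a&1&m(m-\epsilon)/2&(m-\epsilon)(m+2\epsilon)/2\\
\|P_ax\|^2&1/m&1/2&1/2-1/m\\
\nu_a&0&2\nu(m-2\epsilon)/(m-\epsilon)&2\nu m/(m-\epsilon)
\end{array}
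\end{equation}
and substitution into \eqref{eq:echosum} yields \eqref{eq:echo4}.
\end{proof}

To estimate $\nu$, write the projector on $\mathcal S_t$ as the average over the $2t$ rotations and reflections. Each one other than the identity fixes at most $2^{t/2+1}$ configurations, so $\nu=t+O(t^32^{-t/2})$. At large $t$ the limits become
\begin{equation}
K_{\rm E}\simeq2t\,e^{-2\Gamma t},\qquad M_{4\rm E}\simeq4t^2\big(1+e^{-4\Gamma t}\big).
\end{equation}
The first expression is the form proposed in Ref.~\cite{GS}. The second decays at twice the rate estimated there.

That work also reported negative values of $M_{4\rm E}-K_{\rm COE}^2$ at early times and attributed them to fluctuations. In the thermodynamic limit they are a real effect. Equation~\eqref{eq:echo4} gives $M_{4\rm E}<2K^2$, and the listed values of $m_t$ give $2K^2<4t^2$ for $t\le10$.

\section{Discussion}\label{sec:discussion}

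We have proved that the trace of the open self-dual kicked Ising chain is asymptotically complex Gaussian in both orders of limits, and found its exact law in each. For $L\to\infty$ at fixed $t$, the boundary vector selects one symmetry sector of the dual ring, on which the dual evolution becomes Haar random. The early-time deviation from the COE ramp is then explained by a count of configurations. The $2^t$ dual configurations form more than $2^t/(2t)$ bracelets, because some of them have symmetries.

For $t\to\infty$ at fixed $L$, the sensitivity to boundary conditions is a special case of a parity rule. Real statistics require even degrees and Ising couplings that are odd multiples of $\pi/4$. The kick strengths play no role, so self-duality is not the deciding property. At $J=\pi/4$, a periodic square lattice has real statistics and a periodic honeycomb lattice has complex statistics. Detuning a single bond of a paired model by any small nonzero amount makes the late-time statistics complex.

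Both results concern iterated limits. We have no bounds that are uniform when $t$ and $L$ grow together, and so we do not control the crossover from the ramp to the plateau. The late-time law also holds for independent levels, so Claim~\ref{cl:late} distinguishes the real from the complex case but does not establish level repulsion. A natural next step is to find how the time needed to reach that law depends on $L$ and on the distance from a paired model.

\end{document}
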